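\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dT}{d_{\boldsymbol{T}}}

\begin{document}

\title[Higher-order Euler-Lagrange equations by multipliers]{A multiplier proof of the higher-order Euler-Lagrange equations on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Mart\'{\i}nez's theorem that the critical points of a $k$th-order action on a Lie algebroid are the solutions of the higher-order Euler-Lagrange equations. The momenta are obtained as Lagrange multipliers for a linear differential system, which reduces the argument to the product rule and linear algebra. The proof applies directly to curves of class $C^k$.
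\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the action
\begin{equation}\label{action}
S(a)=\int_{t_0}^{t_1}L(a^k(t))\,dt,
\end{equation}
where $a$ is an admissible curve in a Lie algebroid $E$ and $a^k$ consists of $a$ and its first $k-1$ derivatives. Mart\'{\i}nez~\cite[Theorem~6.2]{HO} proved that, when $a$ is varied by $E$-homotopies with fixed boundary data, the critical points of $S$ are exactly the solutions of the higher-order Euler-Lagrange equations $\delta L(a^{2k})=0$. The classical higher-order equations are a particular case, and so are their Euler-Poincar\'e and Lagrange-Poincar\'e reductions. Our purpose is to give an elementary proof of this theorem.

The case $k=1$ is due to Weinstein~\cite{We} for integrable algebroids and to Mart\'{\i}nez~\cite{VCLA} in general, on the basis of the homotopy theory of Crainic and Fernandes~\cite{CF}. For arbitrary $k$, the proof in~\cite{HO} uses the prolonged algebroids $\mathcal{T}^EE^k$, complete lifts, a vertical endomorphism, the variational and Cartan operators built from it, and a description of the tangent spaces of the manifold of paths. A second calculation then gives the equations in coordinates. J\'o\'zwikowski and Rotkiewicz~\cite{JR1,JR2} reach the same equations through a canonical relation between $T^kE$ and $TE^k$ and a geometric integration by parts on bundles of semi-holonomic vectors. Both derivations move $k$ derivatives from the variation onto the Lagrangian, and so presuppose that the curve has $2k-1$ derivatives. The equations have also been obtained from a Tulczyjew triple~\cite{BGG} and, for $k=2$, from the Skinner-Rusk formalism~\cite{Co}.

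\subsubsection*{Description of the results and organization of the paper}

The idea is to obtain the momenta by integration instead of differentiation. The components of an infinitesimal variation solve a linear system whose highest component is a free input. The boundary conditions put finitely many linear constraints on that input, so at a critical point there is a Lagrange multiplier. The solution of the adjoint system with this multiplier as final value is the family of momenta, and the adjoint system contains the Euler-Lagrange equation.

None of the structures on $E^k$ listed above is needed, and no result of~\cite{HO} is used in the proof. There is a single integration by parts, whatever the value of $k$. The argument works for curves of class $C^k$, which is the class in which the problem is posed in~\cite{HO}, and the differentiability of the momenta is part of the conclusion.

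The ingredients are classical. The multiplier step is the lemma of du Bois-Reymond~\cite{dBR}, in the form familiar from the Lagrange problem~\cite{Bl} and from the adjoint equation of control theory. On algebroids, the adjoint equation appears in the maximum principle of Grabowski and J\'o\'zwikowski~\cite{GJ}, proved there for minimizers by needle variations. The momenta are those of Ostrogradsky, and the equations they satisfy can be found in~\cite{HO,BGG}, and in~\cite{GB} for Lie groups. Proposition~\ref{existence} is a local version of the construction of homotopies by flows in~\cite{CF,VCLA}. That such constructions need only the compatibility of the anchor with the bracket is known from~\cite{GG,GJ}. The contribution here is to combine these ideas into a short and complete proof.

Section~\ref{preliminaries} states the problem. In Section~\ref{variations} we compute the first variation and construct the homotopies that we need. The theorem is proved in Section~\ref{calculus}, and Section~\ref{examples} illustrates the argument in two familiar cases.

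\section{Preliminaries}\label{preliminaries}

\subsection{Lie algebroids}
Let $\tau\colon E\to M$ be a Lie algebroid of rank $m$ with anchor $\rho$. By a \emph{chart} we mean coordinates $x^i$ on an open subset of $M$ together with a basis $\{e_\alpha\}$ of sections over it. The dual basis is $\{e^\alpha\}$ and the fibre coordinates are $y^\alpha$. Write $\rho(e_\alpha)=\rho^i_\alpha\partial_i$ and $[e_\nu,e_\alpha]=C^\mu_{\nu\alpha}e_\mu$, where $\partial_i=\partial/\partial x^i$. Since the anchor preserves brackets,
\begin{equation}\label{anchor}
\rho^i_\mu C^\mu_{\nu\alpha}=\rho^j_\nu\,\partial_j\rho^i_\alpha-\rho^j_\alpha\,\partial_j\rho^i_\nu.
\end{equation}

\subsection{Jets of admissible curves}
A curve $a$ in $E$ with base curve $\gamma=\tau\circ a$ is \emph{admissible} if $\dot\gamma=\rho(a)$. For $k\geq1$, the $(k-1)$-jets of admissible curves form a manifold $E^k$ with coordinates $(x^i,y^\alpha_1,\dots,y^\alpha_k)$. The jet $a^k(t)$ of $a$ at $t$ is given by $x^i=\gamma^i(t)$ and $y^\alpha_r=d^{r-1}a^\alpha/dt^{r-1}$. We put $E^0=M$ and $a^0=\gamma$. Differentiation along admissible curves is represented by the total derivative
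\[
\dT=\rho^i_\alpha y_1^\alpha\pd{}{x^i}+\sum_{r\geq1}y^\alpha_{r+1}\pd{}{y^\alpha_r}.
\]

\subsection{The variational problem}
Fix $k\geq1$, a Lagrangian $L\in C^\infty(E^k)$, an interval $J=[t_0,t_1]$ and two points $A_0,A_1\in E^{k-1}$. Let $\PP$ be the set of admissible curves $a\colon J\to E$ of class $C^k$ with $a^{k-1}(t_0)=A_0$ and $a^{k-1}(t_1)=A_1$. Their base curves are of class $C^{k+1}$.

\begin{definition}
A \emph{variation} of $a\in\PP$ is a family $a_s\in\PP$ with $a_0=a$, continuously differentiable in $s$ for the $C^k$ topology, which is an $E$-homotopy. This means that there is a $C^1$ map $\beta(s,t)$, vanishing for $t=t_0$ and $t=t_1$, such that $a_s\,dt+\beta\,ds$ is a morphism of Lie algebroids. In a chart, with $a_s(t)=(x(s,t),y(s,t))$, the morphism condition is
\begin{equation}\label{morphism}
\partial_tx^i=\rho^i_\alpha y^\alpha,\qquad
\partial_sx^i=\rho^i_\alpha\beta^\alpha,\qquad
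\partial_sy^\mu=\partial_t\beta^\mu+C^\mu_{\nu\alpha}y^\nu\beta^\alpha.
\end{equation}
The section $\sigma=\beta(0,\cdot)$ along $\gamma$ is the \emph{generator} of the variation. The curve $a$ is a \emph{critical point} of the action~\eqref{action} if $\frac{d}{ds}S(a_s)|_{s=0}=0$ for every variation.
\end{definition}

In~\cite{HO} the set $\PP$, denoted $\mathcal{P}(J,E)_{A_0}^{A_1}$, is regarded as a Banach manifold whose curves are these variations. Tangent vectors are velocities of curves, so this is the same notion of critical point.

The \emph{Euler-Lagrange expression} of $L$ is given in a chart of $E^{2k}$ by
\begin{equation}\label{deltaL}
\delta L=\Bigl(\rho^i_\alpha\pd{L}{x^i}-\dT\pi_\alpha-\pi_\mu C^\mu_{\alpha\nu}y_1^\nu\Bigr)e^\alpha,
\qquad
\pi_\alpha=\sum_{r=1}^k(-\dT)^{r-1}\pd{L}{y^\alpha_r}.
\end{equation}
We will see in Section~\ref{intrinsic} that it is a globally defined map $E^{2k}\to E^*$, equal to the one defined in~\cite{HO}.

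\section{Variational vector fields}\label{variations}

Fix $a\in\PP$. We call an interval $I=[b,c]\subset J$, $b<c$, \emph{small} if $\gamma(I)$ lies in the domain of a chart. On a small interval, with such a chart chosen, define an $m\times m$ matrix $K$ and row vectors $f_0,\dots,f_k$ by evaluating along $a^k$ the functions
\[
K^\mu_\alpha=C^\mu_{\alpha\nu}y_1^\nu,\qquad
(f_0)_\alpha=\rho^i_\alpha\pd{L}{x^i},\qquad
(f_r)_\alpha=\pd{L}{y^\alpha_r}\quad(1\leq r\leq k).
\]
To a $C^k$ section $\sigma$ along $\gamma$ we attach the column vectors $v_0,\dots,v_k$ determined by $v_0=(\sigma^\alpha)$ and
\begin{equation}\label{linear}
\dot v_0=Kv_0+v_1,\qquad \dot v_r=v_{r+1}\quad(1\leq r\leq k-1),
\end{equation}
and we set
\[
v=(v_0,\dots,v_{k-1}),\qquad \ell\sigma=\sum_{r=0}^kf_rv_r.
\]
Each $v_r$ is the $r$th derivative of $v_0$ plus a linear expression in the lower derivatives. Hence $v(t)=0$ if and only if the $(k-1)$-jet of $\sigma$ vanishes at $t$. Let $\Sigma$ be the space of $C^k$ sections along $\gamma$ whose $(k-1)$-jets vanish at $t_0$ and $t_1$.

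If $\sigma$ generates a variation, then~\eqref{morphism} and the skew-symmetry of $C$ give $\partial_sx^i=\rho^i_\alpha v_0^\alpha$ and $\partial_sy=v_1$ at $s=0$. In particular $v_1$ is $C^k$, and so $\sigma$ is $C^{k+1}$ by~\eqref{linear}. Differentiating in $t$ we get $\partial_sy_r=v_r$ for $1\leq r\leq k$, and therefore
\begin{equation}\label{first}
\partial_sL(a_s^k(t))\big|_{s=0}=\ell\sigma(t).
\end{equation}
Moreover $\sigma\in\Sigma$, because at $t_0$ and $t_1$ the map $\beta$ vanishes and $y_1,\dots,y_{k-1}$ do not depend on $s$.

\begin{proposition}\label{existence}
Let $I=[b,c]$ be small. Every $C^{k+1}$ section $\sigma$ along $\gamma$ with support in $(b,c)$ generates a variation of $a$.
\end{proposition}

\begin{proof}
For each $t\in I$, solve the ordinary differential equations in $s$
\[
\partial_sx^i=\rho^i_\alpha(x)\,\sigma^\alpha(t),\qquad
\partial_sy^\mu=\dot\sigma^\mu(t)+C^\mu_{\nu\alpha}(x)\,y^\nu\sigma^\alpha(t),
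\]
with $(x,y)=a(t)$ at $s=0$. By compactness the solution $a_s(t)$ exists for $|s|$ small, uniformly in $t$. It is a smooth function of $(s,a(t),\sigma(t),\dot\sigma(t))$, so $a_s$ is a smooth family of $C^k$ curves. Put $\beta=\sigma^\alpha(t)e_\alpha(x)$. Off the support of $\sigma$ we have $a_s=a$ and $\beta=0$, and we extend both to $J$ by these formulas. The boundary conditions and the last two equations in~\eqref{morphism} then hold.

It remains to show that $D^i=\partial_tx^i-\rho^i_\nu y^\nu$ vanishes. In $\partial_sD^i$ the terms containing $\dot\sigma$ cancel, and~\eqref{anchor} gives
\[
\partial_sD^i
=\sigma^\alpha\bigl(\partial_j\rho^i_\alpha\,\partial_tx^j-\rho^j_\alpha\,\partial_j\rho^i_\nu\,y^\nu-\rho^i_\mu C^\mu_{\nu\alpha}y^\nu\bigr)
=\sigma^\alpha\,\partial_j\rho^i_\alpha\,D^j.
\]
This equation is linear and $D=0$ at $s=0$. Hence $D=0$.
\end{proof}

It follows that $\ell\sigma$ does not depend on the chart. Indeed, its value at an interior point of $J$ depends only on the $k$-jet of $\sigma$ there, and this is also the jet of a section as in the proposition. For that section~\eqref{first} holds in every chart. The end points follow by continuity. Thus $\ell\sigma$ is a continuous function on all of $J$, linear in $\sigma$, and for every variation
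\begin{equation}\label{dS}
\frac{d}{ds}S(a_s)\Big|_{s=0}=\int_J\ell\sigma\,dt.
\end{equation}

\section{Variational calculus}\label{calculus}

\subsection{The Euler-Lagrange equations}
On a small interval, let $p=(p^0,\dots,p^{k-1})$ be arbitrary $C^1$ row vectors, and write $pv=\sum_{r=0}^{k-1}p^rv_r$. The product rule and~\eqref{linear} give
\begin{equation}\label{identity}
\begin{aligned}
\ell\sigma-\frac{d}{dt}(pv)={}&(f_0-\dot p^0-p^0K)\,v_0\\
&+\sum_{r=1}^{k-1}(f_r-\dot p^r-p^{r-1})\,v_r+(f_k-p^{k-1})\,v_k.
\end{aligned}
\end{equation}
The coefficients on the right vanish when
\begin{subequations}\label{EL}
\begin{align}
\dot p^0+p^0K&=f_0,\label{ELa}\\
\dot p^r+p^{r-1}&=f_r\qquad(1\leq r\leq k-1),\label{ELb}\\
p^{k-1}&=f_k.\label{ELc}
\end{align}
\end{subequations}
These are the Euler-Lagrange equations. Indeed, \eqref{ELc} and~\eqref{ELb} determine $p^{k-1},\dots,p^0$ one after another, ending with
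\[
p^0=f_1-\frac{d}{dt}\Bigl(f_2-\frac{d}{dt}\bigl(f_3-\cdots\bigr)\Bigr).
\]
If $a$ is $C^{2k-1}$, so that $a^{2k}$ is defined, then the $f_r$ are $C^k$ and these derivatives exist. In that case $p^0=\pi\circ a^{2k-1}$, and~\eqref{ELa} is the equation $\delta L(a^{2k})=0$. For a general $a\in\PP$, the system~\eqref{EL} is that same equation with the derivatives taken in the nested order shown.

\begin{theorem}\label{main}
For $a\in\PP$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The curve $a$ is a critical point of $S$.
\item[(ii)] $\int_J\ell\sigma\,dt=0$ for every $\sigma\in\Sigma$.
\item[(iii)] On every small interval, in any chart, \eqref{EL} has a $C^1$ solution $p$.
\end{enumerate}
In particular, a curve for which $a^{2k}$ is defined is critical if and only if it satisfies $\delta L(a^{2k}(t))=0$ for all $t\in J$.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii). By a partition of unity on $J$ we may assume that $\sigma\in\Sigma$ is supported in a small interval $[b,c]$. Then $v(b)=v(c)=0$, and~\eqref{identity} gives $\int_J\ell\sigma\,dt=[pv]_b^c=0$.

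(ii)$\Rightarrow$(i). This is~\eqref{dS}, since generators belong to $\Sigma$.

(i)$\Rightarrow$(iii). Let $I=[b,c]$ be small. Given a smooth function $u\colon I\to\R^m$ with support in $(b,c)$, solve the linear system~\eqref{linear} with $v_k=u$ and $v(b)=0$. Here $v_1$ is smooth and $K$ is $C^k$, so $\sigma=v_0^\alpha e_\alpha$ is a $C^{k+1}$ section over $I$. Both
\[
F(u)=\int_I\ell\sigma\,dt\qquad\text{and}\qquad v(c)\in\R^{km}
\]
depend linearly on $u$.

Suppose that $v(c)=0$. By uniqueness of solutions, $v$ vanishes near both ends of $I$. Then $\sigma$, extended by zero, generates a variation by Proposition~\ref{existence}, and $F(u)=0$ by~(i). Thus $F$ vanishes on the kernel of $u\mapsto v(c)$, and there is a row vector $\lambda\in\R^{km}$ such that $F(u)=\lambda\,v(c)$ for all $u$.

Let $p$ be the solution on $I$ of the linear differential system \eqref{ELa}--\eqref{ELb} with $p(c)=\lambda$. Integrating~\eqref{identity}, we obtain
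\[
\int_I(f_k-p^{k-1})\,u\,dt=F(u)-\lambda\,v(c)=0.
\]
Since $u$ is arbitrary and $f_k-p^{k-1}$ is continuous, \eqref{ELc} holds as well.
\end{proof}

Condition (ii) expresses criticality in terms of the tangent space described in~\cite[Theorem~6.1]{HO}. So the theorem holds whether critical points are defined by finite variations or by infinitesimal ones.

\begin{remark}
For $k\geq2$ a critical curve need not have $2k-1$ derivatives, as the Lagrangian $L=0$ shows. In general, therefore, the equation $\delta L(a^{2k})=0$ has to be read in the sense of~(iii).

If the Hessian of $L$ in $y_k$ is invertible along a critical curve, the curve is smooth. In that case~\eqref{ELc} locally gives $y_k$ as a smooth function of $(x,y_1,\dots,y_{k-1},p)$. These variables then solve the smooth differential system formed by $\dot x^i=\rho^i_\alpha y_1^\alpha$, $\dot y_r=y_{r+1}$, \eqref{ELa} and~\eqref{ELb}.
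\end{remark}

\subsection{Intrinsic character of $\delta L$}\label{intrinsic}
The same identity shows that the local expressions~\eqref{deltaL} fit together.

\begin{proposition}
Formula~\eqref{deltaL} defines a smooth map $\delta L\colon E^{2k}\to E^*$.
\end{proposition}

\begin{proof}
Let $a$ be any smooth admissible curve, and define $p$ by~\eqref{ELc} and~\eqref{ELb}. Then~\eqref{identity} becomes
\begin{equation}\label{split}
\ell\sigma=\langle\delta L(a^{2k}),\sigma\rangle+\frac{d}{dt}(pv).
\end{equation}
Take an interval which is small for two charts. For every $\sigma$ supported in its interior, $\int\langle\delta L(a^{2k}),\sigma\rangle\,dt$ equals $\int\ell\sigma\,dt$ in both charts. Hence the two expressions for $\delta L$ agree along $a^{2k}$, and every point of $E^{2k}$ lies on such a curve.
\end{proof}

\begin{remark}
We check that this is the map defined in~\cite{HO}. The check only compares definitions and plays no part in the proof above. In that paper $\delta L=\mathbb{E}(dL)$, where $d$ is the differential of $\mathcal{T}^EE^k$, the derivation $\dT$ is extended to forms, and
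\[
\mathbb{E}=\sum_{j\geq0}\frac{(-1)^j}{j!}\,\dT^j\circ\mathsf{S}^j.
\]
The tensor $\mathsf{S}$ is given on the basis $\{\dT^re^\alpha\}$ by $\mathsf{S}(\dT^re^\alpha)=r\,\dT^{r-1}e^\alpha$. For a function $g$, the Leibniz rule and the binomial theorem give
\[
\mathbb{E}(g\,\dT^re^\alpha)=\sum_{j=0}^r(-1)^j\binom{r}{j}\dT^j\bigl(g\,\dT^{r-j}e^\alpha\bigr)=(-1)^r(\dT^rg)\,e^\alpha.
\]
So $\mathbb{E}$ fixes the forms $g\,e^\alpha$ and annihilates total derivatives. Now the forms $\V_0^\alpha=e^\alpha$ and $\V_r^\alpha=dy_r^\alpha$ satisfy~\eqref{linear} with $\dT$ in place of $d/dt$, and $dL=\sum f_r\V_r$. The calculation that gave~\eqref{split} therefore shows that $dL$ is the expression~\eqref{deltaL} plus a total derivative. Hence $\mathbb{E}(dL)$ equals~\eqref{deltaL}.
\end{remark}

\section{Examples}\label{examples}

\subsection{The tangent bundle}
For $E=TM$ with a coordinate basis we have $K=0$, and $v_r$ is the $r$th derivative of $\sigma$. The system~\eqref{EL} is Ostrogradsky's form of the classical equations. When $k=1$, the constraint $v(c)=0$ says that $\int_Iu\,dt=0$, and the proof gives
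\[
\pd{L}{\dot x}(t)=\lambda-\int_t^c\pd{L}{x}\,dt',
\]
which is the integral equation of du Bois-Reymond.

\subsection{Lie algebras}
For a Lie algebra, regarded as an algebroid over a point, one chart suffices. We have $f_0=0$ and $K=-\operatorname{ad}_a$, and the flow in Proposition~\ref{existence} is $\partial_sy=\dot\sigma+[y,\sigma]$. Equation~\eqref{ELa} becomes $\dot p^0=p^0\circ\operatorname{ad}_a$, which is the higher-order Euler-Poincar\'e equation of~\cite{GB}.

\section{Conclusions and outlook}

The system~\eqref{EL} consists of $k+1$ vector equations for $k$ momenta. Solving the last $k$ of them by differentiation leaves the expression $\delta L$. Solving the first $k$ by integration leaves a free constant, and at a critical point the multiplier rule selects the constant for which the last equation also holds. Both steps rest on the one identity~\eqref{identity}.

We have not reproved that $\PP$ is a Banach manifold, since the proof does not use this fact. The Jacobi identity enters only through its consequence~\eqref{anchor}, so Theorem~\ref{main} holds without change on the almost Lie algebroids of~\cite{GJ}. It would be interesting to treat the second variation by means of the same linear system~\eqref{linear}.

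\begin{thebibliography}{99}

\bibitem{Bl}
G.~A. Bliss, \emph{Lectures on the Calculus of Variations}, University of Chicago Press, 1946.

\bibitem{BGG}
A.~J. Bruce, K.~Grabowska and J.~Grabowski, Higher order mechanics on graded bundles, \emph{J. Phys. A} \textbf{48} (2015), 205203; arXiv:1412.2719.

\bibitem{Co}
L.~Colombo, Second-order constrained variational problems on Lie algebroids: applications to optimal control, \emph{J. Geom. Mech.} \textbf{9} (2017), 1--45; arXiv:1701.04772.

\bibitem{CF}
M.~Crainic and R.~L. Fernandes, Integrability of Lie brackets, \emph{Ann. of Math.} \textbf{157} (2003), 575--620.

\bibitem{dBR}
P.~du Bois-Reymond, Erl\"auterungen zu den Anfangsgr\"unden der Variationsrechnung, \emph{Math. Ann.} \textbf{15} (1879), 283--314.

\bibitem{GB}
F.~Gay-Balmaz, D.~D. Holm, D.~M. Meier, T.~S. Ratiu and F.-X. Vialard, Invariant higher-order variational problems, \emph{Comm. Math. Phys.} \textbf{309} (2012), 413--458; arXiv:1012.5060.

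\bibitem{GG}
K.~Grabowska and J.~Grabowski, Variational calculus with constraints on general algebroids, \emph{J. Phys. A} \textbf{41} (2008), 175204; arXiv:0712.2766.

\bibitem{GJ}
J.~Grabowski and M.~J\'o\'zwikowski, Pontryagin maximum principle on almost Lie algebroids, \emph{SIAM J. Control Optim.} \textbf{49} (2011), 1306--1357; arXiv:0905.2767.

\bibitem{JR1}
M.~J\'o\'zwikowski and M.~Rotkiewicz, Bundle-theoretic methods for higher-order variational calculus, \emph{J. Geom. Mech.} \textbf{6} (2014), 99--120; arXiv:1306.3097.

\bibitem{JR2}
M.~J\'o\'zwikowski and M.~Rotkiewicz, Prototypes of higher algebroids with applications to variational calculus, arXiv:1306.3379.

\bibitem{VCLA}
E.~Mart\'{\i}nez, Variational calculus on Lie algebroids, \emph{ESAIM Control Optim. Calc. Var.} \textbf{14} (2008), 356--380; arXiv:math-ph/0603028.

\bibitem{HO}
E.~Mart\'{\i}nez, Higher-order variational calculus on Lie algebroids, \emph{J. Geom. Mech.} \textbf{7} (2015), 81--108; arXiv:1501.06520.

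\bibitem{We}
A.~Weinstein, Lagrangian mechanics and groupoids, \emph{Fields Inst. Commun.} \textbf{7} (1996), 207--231.

\end{thebibliography}

\end{document}
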